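\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}

\title{GLBT without a simplicial skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

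\begin{document}
\maketitle

\begin{abstract}
Adiprasito, Burens and Nevo proved the equality case of the Generalized Lower Bound Theorem (GLBT) for polytopes whose $(2k-1)$-faces are simplices. We prove a version with no assumption on the faces. Every $d$-polytope with toric $g_k=0$ has a dissection without interior faces of dimension $\le d-k$, such that every function on the vertices that is affine on each $(2k-1)$-face has a continuous, cellwise affine extension. The cells cannot always be chosen convex. We also describe all $(k-1)$-stacked triangulations of an arbitrary polytope in terms of its $(2k-1)$-skeleton. As applications, we restrict the missing faces of polytopes with $g_k=0$, and show that the GLBT holds in its classical form when each $(2k-1)$-face has at most $2k+1$ vertices. This bound is sharp for $k\ge2$.
\end{abstract}

\section{Introduction}
Throughout, $P$ is a $d$-polytope with vertex set $V(P)$, and $1\le k\le d/2$. A triangulation of $P$ is \emph{$(k-1)$-stacked} if it has no interior simplices of dimension $\le d-k$. By the Generalized Lower Bound Theorem (GLBT), conjectured by McMullen and Walkup \cite{MW} and completed by Murai and Nevo \cite{MN}, a simplicial polytope has such a triangulation if and only if $g_k=0$. See also \cite{Adi}. Stanley \cite{Sta87} defined the toric $g$-polynomial $g(P,t)=\sum g_i(P)t^i$ for all polytopes, and its coefficients are nonnegative by Karu's theorem \cite{Karu}. Adiprasito, Burens and Nevo \cite{ABN} asked about the equality case:
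\begin{problem}\label{prob}
Describe the polytopes whose toric $g_k$ vanishes.
\end{problem}
They showed that if $g_k(P)=0$ and \emph{all $(2k-1)$-faces of $P$ are simplices}, then the simplices whose $(k-1)$-skeleton is a subcomplex of $\partial P$ triangulate $P$ \cite[Thm.~1.2]{ABN}. Iterated pyramids show that this statement fails under any lower degree of simpliciality. We generalize it to all polytopes in two ways, first by allowing more general cells, and then by finding the exact obstruction to a stacked triangulation.

A \emph{chain} in an affine space is a real linear combination of indicator functions of polytopes, taken up to sets of measure zero. Its \emph{facets} are its nonzero jumps across hyperplanes. These are chains in those hyperplanes, defined up to sign. Iterating, we get the \emph{faces} of the chain, from the chain itself down to its \emph{vertices}. A \emph{cell} is a finite union of $d$-polytopes, and its faces are those of its indicator function. For a convex cell these are the usual faces. A \emph{dissection} of $P$ is a finite set of cells with disjoint interiors and union $P$.

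Write $s(P)=\deg g(P,t)$. Then $g_k(P)=0$ if and only if $s(P)\le k-1$, and $s(F)\le s(P)$ for every face $F$ (see Section~\ref{sec:IH}). Call a nonempty face $F$ \emph{essential} if $g_{\lfloor \dim F/2\rfloor}(F)\ne0$, and call $f\colon V(P)\to\R$ \emph{admissible} if it agrees with an affine function on each essential face. When $g_k(P)=0$, essential faces have dimension at most $2k-1$, so a function that is affine on each $(2k-1)$-face is admissible.

\begin{theorem}\label{thm:main}
Let $P$ be any $d$-polytope with $g_k(P)=0$. Then $P$ has a dissection with the following properties.
\begin{enumerate}[\rm(i)]
\item The vertices of the cells are vertices of $P$, and each face $G$ of a cell lies in a face $F$ of $P$ with $\dim F-\dim G\le s(F)\le k-1$. In particular, all faces of dimension $\le d-k$ lie in $\partial P$.
\item Every admissible function extends to a continuous function on $P$ that is affine on each cell.
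\end{enumerate}
One such dissection is refined by all the others, and it has at most $g_0(P)+\dots+g_{k-1}(P)$ cells.
\end{theorem}

If the essential faces are simplices, as they are in \cite{ABN}, then every function is admissible. In that case (ii) forces the cells to be simplices meeting face to face, and we get a $(k-1)$-stacked triangulation. In general the theorem is tight in two respects. Property (ii) cannot be demanded of all functions, by the last part of Corollary~\ref{cor:few} below. Also, the cells cannot be required to be convex, even if $P$ has only one facet that is not a simplex (Example~\ref{ex:nonconvex}).

The proof in \cite{ABN} reduces to a Stanley--Reisner ring, which is not available here. Instead we let the admissible functions act on the equivariant intersection cohomology of the cone over $P$. The eigenvalues of these operators turn out to be linear forms. They are the affine pieces of the extensions in (ii), and the cells are read off from the eigenspaces by iterated residues.

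We turn to triangulations, which may have new vertices unless stated otherwise. If $\Gamma$ triangulates a subcomplex of faces of $P$ and $F$ is one of these faces, let $r_\Gamma(F)$ be the largest codimension in $F$ of a simplex meeting the relative interior of $F$. Put $r_\Gamma(\emptyset)=0$. The quotient of $P$ by $F$ is denoted $P/F$.

\begin{theorem}\label{thm:tri}
Let $P$ be any $d$-polytope. A triangulation $\Gamma$ of the $(2k-1)$-skeleton of $P$ extends to a $(k-1)$-stacked triangulation of $P$ if and only if
\begin{equation}\label{eq:crit}
r_\Gamma(F)+s(P/F)\le k-1\qquad\text{whenever } -1\le\dim F\le 2k-1 .
\end{equation}
The extension is unique, and consists of the simplices whose $(k-1)$-skeleton lies in $\Gamma$.
\end{theorem}

For $F=\emptyset$, condition \eqref{eq:crit} reads $g_k(P)=0$. For a simplicial skeleton left unsubdivided, the other conditions follow from this one, and we recover \cite[Thm.~1.2]{ABN} exactly.

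\begin{corollary}\label{cor:few}
Consider triangulations without new vertices.
\begin{enumerate}[\rm(a)]
\item Suppose each $(2k-1)$-face of $P$ has at most $2k+1$ vertices. Then $P$ has a $(k-1)$-stacked triangulation if and only if $g_k(P)=0$.
\item Suppose each $(2k-2)$-face of $P$ is a simplex. Then $P$ has a $(k-1)$-stacked triangulation if and only if $g_k(P)=0$ and each $(2k-1)$-face has such a triangulation.
\end{enumerate}
For all $d\ge 2k\ge4$, part {\rm(a)} fails with $2k+2$ in place of $2k+1$.
\end{corollary}

A simplicial polytope with $g_k=0$ has no missing simplices of dimension between $k$ and $d-k$, by Kalai \cite{Kalai} and Nagel \cite{Nagel}. For general polytopes, \cite[Thm.~1.3]{ABN} places missing $k$-simplices in facets. Our method covers the whole range, and missing faces of any shape.

\begin{theorem}\label{thm:missing}
Let $g_k(P)=0$, and let $G$ be a polytope of dimension at least $k$ whose boundary is a union of faces of $P$. Then $G$ lies in a face of $P$ of dimension at most $\dim G+k-1$. In particular, if $\dim G\le d-k$ then $G$ lies in a facet.
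\end{theorem}

These results do not settle Problem~\ref{prob} completely. We do not classify the cells in Theorem~\ref{thm:main}, and its coarsest dissection is trivial when all admissible functions are affine.

Outline: Section~\ref{sec:IH} sets up the intersection cohomology sheaves and proves Theorem~\ref{thm:main}. Section~\ref{sec:tri} proves Theorem~\ref{thm:tri}, and then Corollary~\ref{cor:few} and Theorem~\ref{thm:missing}.

\section{Intersection cohomology and dissections}\label{sec:IH}
Place $P$ in an affine hyperplane of $\R^n$, $n=d+1$, that misses the origin. We identify subsets of $P$ with the cones over them, and affine functions with linear forms. The dimension of a polytope or chain is always its affine dimension, so the linear span $\lin F$ has dimension $\dim F+1$. Both $\emptyset$ and $P$ count as faces. Let $A_F$ be the ring of polynomial functions on $\lin F$, with linear forms in degree one. Let $A=A_P$, and let $K$ be its field of fractions.

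A \emph{sheaf} $\cF$ on a subcomplex of faces of $P$ consists of graded $A_F$-modules $\cF(F)$ with compatible restriction maps. Write $\cF(\partial F)$ for the module of compatible families on the proper faces of $F$, and $\cF(F,\partial F)$ for the kernel of $\cF(F)\to\cF(\partial F)$. The sheaf is \emph{pure} if these maps are onto and each $\cF(F)$ is free of finite rank.

We use the following results of \cite{BBFK,BreL,Karu,BM} and of Kalai. All are collected in \cite[Secs.~1--2]{Braden}. For each face $E$ there is a pure sheaf $\cL^E$ on the complex of all faces of $P$, and $\cL=\cL_P=\cL^\emptyset$ is the equivariant intersection cohomology sheaf.
\begin{enumerate}[(F1)]
\item Every pure sheaf on a subcomplex $X$ is a direct sum of degree shifts of the restrictions of the $\cL^E$, $E\in X$.
\item $\cL^E(F)=0$ unless $E\subseteq F$. In that case $\cL^E(F)=A_F\otimes_{A_{F/E}}\cL_{P/E}(F/E)$, compatibly with restriction. Here $A_{F/E}\subseteq A_F$ is the ring of polynomial functions on $\lin F/\lin E$.
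\item $\cL(\emptyset)=\R$. For $F\neq\emptyset$, the Hilbert series of $\cL(F)$ and $\cL(\partial F)$ are $g(F,t)/(1-t)^{\dim F+1}$ and $h(F,t)/(1-t)^{\dim F}$, where $h$ is the toric $h$-polynomial.
\item $g(P,t)\ge g(F,t)g(P/F,t)$ coefficientwise, so $s(F)+s(P/F)\le s(P)$. Also, $g_i(P)=0$ implies $g_{i+1}(P)=0$.
\end{enumerate}
The symmetry of $h$ gives $g(F,t)-(1-t)h(F,t)=t^{\dim F+1}g(F,1/t)$. Hence, for $E\subseteq F$,
\begin{equation}\label{eq:deg}
\begin{gathered}
\text{the top degree in a homogeneous basis of $\cL^E(F)$ is $s(F/E)$,}\\
\text{$\cL^E(F,\partial F)$ vanishes in degrees below $\dim F-\dim E-s(F/E)$.}
\end{gathered}
\end{equation}
Put $M=\cL(P)$, and let $1\in M$ be the element of degree zero that restricts to $1\in\cL(\emptyset)$.

A triangulation $\Gamma$ of a subcomplex also gives a sheaf $\cA_\Gamma$. Its value at $F$ is the Stanley--Reisner ring $\R[\Gamma_F]$ of the restriction of $\Gamma$ to $F$, that is, the ring of continuous piecewise polynomial functions on the cone over $F$. This sheaf is pure because triangulated balls are Cohen--Macaulay \cite{Sta96}.

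\subsection{Operators}
Set $\delta(Q)=\dim Q+1-2s(Q)$. This is positive for every nonempty polytope $Q$, and a nonempty face $F$ is essential exactly when $\delta(F)\le2$. Define the \emph{weight} of a morphism $\cL^E\to\cL^{E'}$ of degree $i$ to be $2i+\dim E'-\dim E$. Weights add under composition. This is the grading that underlies the Koszul duality of Braden and Lunts \cite{BraL}.

\begin{lemma}\label{lem:ext}
{\rm(a)} A homogeneous morphism between pure sheaves that is defined over a subcomplex extends to all faces.

{\rm(b)} Let $\phi\colon\cL^E\to\cL^{E'}$ have weight $w$, and let $F$ be a minimal face on which $\phi$ is nonzero. Then $\delta(F/E)+\delta(F/E')\le w$.
\end{lemma}
\begin{proof}
For (a), add one face $F$ at a time. Since $\cF(F)$ is free, the map $\cF(F)\to\cF(\partial F)\to\cG(\partial F)$ lifts to $\cG(F)$. In (b), some basis element of $\cL^E(F)$ has a nonzero image in $\cL^{E'}(F,\partial F)$. By \eqref{eq:deg}, $s(F/E)+\deg\phi\ge\dim F-\dim E'-s(F/E')$, which is the claim.
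\end{proof}

Let $\cE$ be the set of faces $E$ with $\delta(E)=1$. For $E\in\cE$, let $\Theta_E$ be the real span of the compositions $\cL\to\cL^E\to\cL$ of two morphisms of weight one. Its elements are endomorphisms of degree one, and they vanish on all faces not containing $E$. They will replace the variables of the Stanley--Reisner ring.

\begin{lemma}\label{lem:sum}
Multiplication by a linear form $a$ on $\cL$ is a sum of elements $\theta_E\in\Theta_E$, over faces $E\in\cE$ with $a|_E\ne0$.
\end{lemma}
\begin{proof}
Let $\phi$ be an endomorphism of $\cL$ of degree one, and let $E$ be a minimal face on which it is nonzero. Then $E\ne\emptyset$, so $E\in\cE$ by Lemma~\ref{lem:ext}(b). Write $\dim E=2i$ and choose a homogeneous basis of $\cL(E)$. By \eqref{eq:deg}, on $E$ we have $\phi(m)=\sum_\alpha\epsilon_\alpha(m)z_\alpha$. Here the $\epsilon_\alpha\colon\cL(E)\to A_E=\cL^E(E)$ are the coordinates of the basis elements of degree $i$, and the $z_\alpha\in\cL(E,\partial E)$ have degree $i+1$.

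The maps $\epsilon_\alpha$ and $1\mapsto z_\alpha$ define morphisms $\cL\to\cL^E$ and $\cL^E\to\cL$ of weight one over the faces of $E$. Extending them gives $\theta_E\in\Theta_E$ such that $\phi-\theta_E$ vanishes on $E$ and agrees with $\phi$ on all faces not containing $E$. Start with $\phi=a$ and repeat, in order of increasing $\dim E$. At every stage $\phi$ vanishes on the faces where $a$ does.
\end{proof}

\begin{lemma}\label{lem:word}
Let $L\subseteq\R^n$ be a subspace of dimension $j$, and let $t_1,\dots,t_j$ be linear forms that restrict to coordinates on $L$. Let $\rho$ be an $\R[t_1,\dots,t_j]$-linear map from $M$ to a field containing $\R[t_1,\dots,t_j]$. Suppose that $\rho(1)\ne0$, and that $\rho(\Theta_EM)=0$ for all $E\in\cE$ with $E\not\subseteq L$.

Then $L$ is spanned by faces $E\in\cE$ with $\rho(\Theta_EM)\ne0$. Moreover, $L\subseteq\lin F$ for a face $F$ with $\dim F+1-s(F)\le j$.
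\end{lemma}
\begin{proof}
Suppose we have found $E_1,\dots,E_i\subseteq L$ and $\theta_l\in\Theta_{E_l}$ such that $w=\theta_i\cdots\theta_1 1$ satisfies $\rho(w)\ne0$. Initially $i=0$. If these faces do not span $L$, choose a nonzero linear combination $a$ of $t_1,\dots,t_j$ that vanishes on them. Then $\rho(aw)=a\rho(w)\ne0$. By Lemma~\ref{lem:sum} there are $E_{i+1}$ with $a|_{E_{i+1}}\neq0$ and $\theta_{i+1}\in\Theta_{E_{i+1}}$ with $\rho(\theta_{i+1}w)\ne0$. By assumption $E_{i+1}\subseteq L$, and the span has grown.

So the faces span $L$ after $i\le j$ steps. Let $F$ be a minimal face on which $w$ is nonzero. It contains every $E_l$, and $w|_F\in\cL(F,\partial F)$ has degree $i$. Now apply \eqref{eq:deg}.
\end{proof}

Let $X$ be the subcomplex generated by the essential faces. An admissible function $f$ is a linear form on each face in $X$, so it acts on $\cL|_X$ by multiplication. Extend this action to an endomorphism $T_f$ of $\cL$, depending linearly on $f$. Then
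\begin{equation}\label{eq:comm}
\text{$T_f$ commutes with every endomorphism of $\cL$ of degree one.}
\end{equation}
Indeed, the commutator has weight $4$ and vanishes on $X$, while $\delta\ge3$ outside $X$. So it is zero by Lemma~\ref{lem:ext}(b).

\begin{proposition}\label{prop:linear}
Let $\mu$ be an eigenvalue of $T_f$ on $M\otimes_A\overline K$, where $\overline K$ is an algebraic closure of $K$. Let $\pi$ be the projection to its generalized eigenspace. Then $\mu$ is a real linear form, and $\mu=f$ on each $E\in\cE$ with $\pi\Theta_E\ne0$.
\end{proposition}
\begin{proof}
Fix $E\in\cE$ and a linear form $\xi$ that agrees with $f$ on $E$. The function $f-\xi$ descends to the faces $F/E$ with $E\subseteq F\in X$. Extend multiplication by it to an endomorphism $T'$ of $\cL_{P/E}$. By (F2), $T^E=\xi+1\otimes T'$ is an endomorphism of $\cL^E$ that equals $f$ over $X$.

If $\gamma\colon\cL^E\to\cL$ has weight one, then $T_f\gamma-\gamma T^E$ has weight $3$ and vanishes on $X$. A face $F\supseteq E$ outside $X$ has $\delta(F/E)+\delta(F)\ge4$. Hence $T_f\gamma=\gamma T^E$. If $\chi\in A_{P/E}[y]$ is the characteristic polynomial of $T'$ on $\cL_{P/E}(P/E)$, it follows that $\chi(T_f-\xi)\Theta_EM=0$.

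Now suppose $\pi\Theta_E\ne0$. Then $\chi(\mu-\xi)=0$, so $\mu-\xi$ is algebraic over $A_{P/E}$. The directional derivatives $\partial_v$ extend uniquely to $\overline K$. For $v\in V(E)$ the derivation $\partial_v$ kills $A_{P/E}$, and therefore kills $\mu-\xi$. Thus
\[
\partial_v\mu=f(v)\qquad\text{for all } v\in V(E).
\]
The faces $E$ with $\pi\Theta_E\ne0$ span $\R^n$, because a linear form $a$ vanishing on all of them satisfies $a\pi=0$ by Lemma~\ref{lem:sum}. So all partial derivatives of $\mu$ are real constants, and $\mu$ is a real linear form plus a complex constant. The characteristic polynomial of $T_f$ is monic, and homogeneous in $y$ and the coordinates together. Substituting $y=\mu$ and evaluating at the origin shows that the constant is zero. Finally $\mu(v)=\partial_v\mu=f(v)$.
\end{proof}

By \eqref{eq:comm} the $T_f$ commute. So $M\otimes_AK$ splits into their joint generalized eigenspaces, and there are at most $N=\operatorname{rank}M=\sum_i g_i(P)$ of these. Denote the projections by $\pi_\lambda$, and the eigenvalue of $T_f$ on the image of $\pi_\lambda$ by $\lambda_f$. By Proposition~\ref{prop:linear},
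\begin{equation}\label{eq:agree}
\pi_\lambda\Theta_E\ne0\quad\Longrightarrow\quad\lambda_f=f\text{ on $E$, for all admissible $f$.}
\end{equation}
Fix a generic admissible function $u$, so that the forms $\lambda_u$ are distinct. Then
\begin{equation}\label{eq:proj}
\pi_\lambda=1-\Bigl(1-\prod_{\mu\ne\lambda}\Bigl(\frac{T_u-\mu_u}{\lambda_u-\mu_u}\Bigr)^{N}\Bigr)^{N}.
\end{equation}

\subsection{Residues}
For a simplicial cone $C=\{a_1,\dots,a_n\ge0\}$ put
\[
\Omega(C)=\frac{|\det(a_1,\dots,a_n)|}{a_1\cdots a_n}.
\]
The same definition applies in any subspace with a chosen volume form.

Let $G\subseteq P$ be a polytope. Choose a triangulation $\Gamma$ of $P$ in which $G$ is a subcomplex. By Lemma~\ref{lem:ext}(a) there is a morphism $\iota\colon\cL\to\cA_\Gamma$ of degree zero with $\iota(1)=1$. Following Brion \cite{Brion}, define
\[
I_G(m)=\sum_C\iota(m)|_C\;\Omega(C),\qquad m\in M,
\]
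where $C$ runs over the maximal simplices in $G$. This is a rational function on $\lin G$. The map $I_G$ is $A$-linear and lowers degrees by $\dim G+1$. The simple poles of two adjacent simplices along their common wall cancel, because $\iota(m)$ is continuous. Therefore
\begin{equation}\label{eq:poles}
\text{$I_G(m)$ has poles only along facets of $G$ on which $\iota(m)\not\equiv0$.}
\end{equation}
Write $I=I_P$ and extend it $K$-linearly.

\begin{lemma}\label{lem:denom}
For $\theta\in\Theta_E$ and $m\in M$, the denominator of $I(\pi_\lambda\theta m)$ is a product of linear forms that vanish on $E$.
\end{lemma}
\begin{proof}
Assume $\pi_\lambda\theta\ne0$. On the image of $\theta$, formula \eqref{eq:proj} remains true if we keep only those $\mu$ with $\pi_\mu\theta\ne0$. For these, $\lambda_u-\mu_u$ vanishes on $E$ by \eqref{eq:agree}. Also $I(T_u^i\theta m)=I(\theta T_u^im)$ has poles only along facets containing $E$, by \eqref{eq:poles}.
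\end{proof}

To pass from rational functions to chains we use iterated residues, in the manner of Brion and Vergne \cite{BV}. Let $e=(e_1,\dots,e_n)$ be a basis of determinant $\pm1$, with coordinates $t_1,\dots,t_n$, and let $L_j=\lin{e_1,\dots,e_j}$. Expand $\phi\in K$ in the field $\R((t_1))\cdots((t_n))$, that is, for $t_1\gg\dots\gg t_n>0$. Let $\Res^e_j\phi\in\R((t_1))\cdots((t_j))$ be the coefficient of $t_{j+1}^{-1}\cdots t_n^{-1}$. For a linear combination $c$ of indicator functions of polyhedral cones, define the iterated jump
\[
J^e(c)=\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\;c(\varepsilon_1t_1e_1+\dots+\varepsilon_nt_ne_n),\qquad t_1\gg\dots\gg t_n>0 .
\]

\begin{lemma}\label{lem:res}
{\rm(a)} If the denominator of $\phi$ is a product of linear forms that all vanish at some $v\notin L_j$, then $\Res^e_j\phi=0$.

{\rm(b)} $\Res^e_0\Omega(C)=J^e(\one_C)$ for every full-dimensional simplicial cone $C$.

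{\rm(c)} Let $\phi$ be homogeneous of degree $-n$, with a product of linear forms as denominator, and let $\ell$ be a generic linear form. Then there is a linear combination $c$ of indicator functions of cones in $\{\ell>0\}\cup\{0\}$ such that $J^e(c)=\Res_0^e\phi$ for all $e$.
\end{lemma}
\begin{proof}
For a linear form $a\ne0$, let $\nu(a)$ be the least $i$ with $a(e_i)\ne0$. In the expansion of $1/a$, only $t_{\nu(a)}$ occurs with negative exponents.

(a) Let $v\in L_i\setminus L_{i-1}$, so $i>j$. A form vanishing at $v$ has $\nu\ne i$, so no negative power of $t_i$ occurs.

(b) If some $i$ is not among the $\nu(a_l)$, then no negative power of $t_i$ occurs and the value of $\one_C$ does not depend on $\varepsilon_i$. So both sides vanish. Otherwise we may assume $\nu(a_i)=i$. The matrix of the $a_i$ is then triangular, and both sides equal $\prod_i\operatorname{sign}a_i(e_i)$.

(c) If the forms in the denominator span the dual space and the numerator is not constant, write the numerator as a polynomial in these forms and cancel a factor in each term. Repeating this, we write $\phi$ as a combination of fractions $1/(a_1\cdots a_n)$ with independent $a_i$, and of fractions whose denominators do not span. The latter have $\Res_0^e=0$ by (a). In the former, choose the signs of the $a_i$ so that $\ell$ is positive on the rays of $\{a_1,\dots,a_n\ge0\}$, and apply (b).
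\end{proof}

We also need two elementary facts about a nonzero chain $c$, whose support we denote by $|c|$.
\begin{enumerate}[(C1)]
\item \emph{Every face of $c$ belongs to a full flag of faces, and $|c|$ lies in the convex hull of the vertices of $c$.} Indeed, a generic line through a generic point of $|c|$ meets a facet on each side of that point. Now use induction on the dimension.
\item \emph{Every $p\in|c|$ lies in the relative interior of the support of some face.} Indeed, take a face of least dimension whose support contains $p$. It has no jumps near $p$, so it is constant there.
\end{enumerate}
If we regard $c$ as a function on $\R^n$ by taking cones, then $J^e(c)\ne0$ exactly when $L_1\subset\dots\subset L_n$ are the spans of a full flag of faces of $c$. By (C1), the numbers $J^e(c)$ determine $c$.

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:proj}, Lemma~\ref{lem:res}(c) applies to each $I(\pi_\lambda1)$, with a common form $\ell$ that is positive on $P$. The theorem and the constructions above depend only on the cone over $P$, with functions extended homogeneously to its rays. So we may assume $P\subset\{\ell=1\}$. We obtain chains $c_\lambda$ in this hyperplane with
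\[
J^e(c_\lambda)=\Res_0^e I(\pi_\lambda1)\qquad\text{for all }e.
\]
We establish three properties.

\begin{enumerate}[(A)]
\item \emph{$\sum_\lambda c_\lambda=\one_P$.}

We have $\sum_\lambda I(\pi_\lambda1)=I(1)=\sum_C\Omega(C)$, summed over a triangulation of $P$. By Lemma~\ref{lem:res}(b), the two chains have the same iterated jumps.

\item \emph{Each vertex of $c_\lambda$ is a vertex of $P$ at which $\lambda_f=f$ for all admissible $f$. Each face $G$ of $c_\lambda$ lies in a face $F$ of $P$ with $\dim F-\dim G\le s(F)$.}

Let $j=\dim G+1$. By (C1) there is a basis $e$ with $L_j=\lin G$ and $J^e(c_\lambda)\ne0$. Put
\[
\rho(m)=\Res^e_jI(\pi_\lambda m).
\]
This map is $\R[t_1,\dots,t_j]$-linear. Also $\rho(1)\ne0$, since $J^e(c_\lambda)$ is one of its coefficients. By Lemmas~\ref{lem:denom} and~\ref{lem:res}(a), $\rho(\Theta_EM)=0$ unless $E\subseteq L_j$. So Lemma~\ref{lem:word} applies. For $j=1$ it shows that $G$ is supported at a vertex $E$ of $P$ with $\pi_\lambda\Theta_E\ne0$, and \eqref{eq:agree} gives the first claim. In particular $|c_\lambda|\subseteq P$. For general $j$ it gives the second claim.

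\item \emph{Let $c,c'$ be chains whose faces satisfy {\rm(i)}, and let $f$ be admissible. Let $\xi,\xi'$ be affine functions that agree with $f$ on the vertices of $c$ and $c'$, respectively. Then $\xi=\xi'$ on $|c|\cap|c'|$.}

It suffices to check this at an extreme point $p$ of $\conv(|c|\cap|c'|)$. Let $F_0$ be the face of $P$ with $p$ in its relative interior. Choose faces $G$ of $c$ and $G'$ of $c'$ as in (C2). A neighborhood of $p$ in $\aff G$ lies in $P$, so $\aff G\subseteq\aff F_0$. The same holds for $G'$. As $p$ is extreme, $\aff G\cap\aff G'=\{p\}$. So we may assume $\dim G\le\frac12\dim F_0$.

The face $F$ given by (i) for $G$ contains $F_0$, and
\[
\tfrac12\dim F_0\ \ge\ \dim G\ \ge\ \dim F-s(F)\ \ge\ \tfrac12\dim F .
\]
Equality holds throughout, so $F_0=F$ is essential and $f$ is affine on it. By (C1), $p$ is a convex combination of vertices of $c$, and those that occur must lie in $F_0$. Hence $\xi(p)$ is the value at $p$ of the affine function $f|_{F_0}$. So is $\xi'(p)$.
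\end{enumerate}

By (B) and (C), $\lambda_f=\mu_f$ on $|c_\lambda|\cap|c_\mu|$ for every admissible $f$. Taking $f=u$ shows that the supports have disjoint interiors. By (A), the nonzero $c_\lambda$ are then the indicator functions of the cells of a dissection of $P$, with at most $N$ cells. Property (i) is (B). The functions $\lambda_f$ glue to a continuous function on $P$. It extends $f$, because a vertex of $P$ that lies in a cell is a vertex of that cell, by (C1). This is (ii).

Finally, let $C'$ be a cell of another dissection satisfying (i) and (ii). By (C), the affine function extending $u$ on $C'$ equals $\lambda_u$ whenever $C'\cap|c_\lambda|$ has interior points. This can happen for only one $\lambda$, so $C'\subseteq|c_\lambda|$. \qed

\begin{example}\label{ex:nonconvex}
Nonconvex cells are needed for $k=3$, $d=6$. Let $Q\subset\R^4$ be a cross-polytope, $R$ the vertex set of one of its facets, and $q$ a point beyond this facet and beneath all others. Let $F$ be the convex hull of $Q\times\{0\}$, $a=(q,1)$ and $b=(q,-1)$. It is a simplicial $5$-polytope. Its facets are $aT$ and $bT$ for the facets $T\ne R$ of $Q$, and $ab(R\setminus v)$ for $v\in R$. Perturb its vertices into general position.

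Take the pyramid over $F$ with apex $w$. Obtain $P$ from it by a stellar subdivision of the triangle $wab$, with new vertex $z$. This adds $(t+t^2)(1+t+t^2+t^3)$ to the toric $h$-polynomial. A pyramid has the same $g$-polynomial as its base, so $g_3(P)=g_3(F)=0$. All facets of $P$ other than $F$ are simplices, so every function that vanishes on $V(F)$ is admissible.

Suppose a dissection into convex cells satisfies (i) and (ii). It induces a dissection of $F$ into convex pieces. By (i) and general position, the facets of these pieces are $4$-simplices whose triangles are all faces of $F$. The only such simplices not in $\partial F$ are $aR$ and $bR$. Near a relative interior point of $\conv R$, which is interior to $F$, they bound two wedges, one of them with angle larger than $\pi$. That wedge lies in a single piece, which by convexity contains a neighborhood of the point. So neither simplex is a facet of a piece, and $F$ is a facet of a single cell.

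By (ii), applied to the indicator function of $w$, this cell cannot contain both $w$ and $z$. If it is the pyramid with apex $w$, it has the interior triangle $wab$. If it is the pyramid with apex $z$, it has an interior edge from $z$ to a vertex of $Q$ outside $R$. Both contradict (i).
\end{example}

\section{Stacked triangulations and applications}\label{sec:tri}
Let $\Gamma$ triangulate a subcomplex of faces of $P$, and write $r=r_\Gamma$. By (F1),
\begin{equation}\label{eq:dec}
\cA_\Gamma\cong\bigoplus_\alpha\cL^{E_\alpha}(-i_\alpha),
\end{equation}
where $(-i)$ raises degrees by $i$. This is the sheaf form of Stanley's decomposition into local $h$-vectors \cite{Sta92}.

The $h$-polynomial of the ball $\Gamma_F$ is $\sum_\tau(t-1)^{\dim F-\dim\tau}$, summed over its interior simplices (see \cite[Sec.~II.7]{Sta96}). So the top degree in a homogeneous basis of $\cA_\Gamma(F)$ is $r(F)$. The lowest degree in $\cA_\Gamma(F,\partial F)$ is the least number of vertices of an interior simplex, namely $\dim F+1-r(F)$. With \eqref{eq:deg} this gives
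\begin{equation}\label{eq:r}
r(F)=\max_{E_\alpha\subseteq F}\bigl(i_\alpha+s(F/E_\alpha)\bigr),\qquad
\dim E_\alpha+1-r(E_\alpha)\le i_\alpha\le r(E_\alpha).
\end{equation}

We shall also use the following standard fact about a homogeneous ideal $J$ in a polynomial ring $S$.
\begin{itemize}
\item[(R)] If $S/J$ is a finite free module over a subring of $S$ generated by linear forms, with a basis in degrees $\le k-1$, then $J$ is generated in degrees $\le k$.
\end{itemize}
Indeed, dividing by these forms preserves the graded Betti numbers, and the quotient vanishes in degree $k$.

\subsection{Proof of Theorem~\ref{thm:tri}}
Let $\Delta$ be a $(k-1)$-stacked triangulation of $P$. Apply \eqref{eq:r} to $\Delta$, and (F4) to the polytopes $P/E_\alpha$. For every face $F$ we get
\[
r_\Delta(F)+s(P/F)\le\max_\alpha\bigl(i_\alpha+s(P/E_\alpha)\bigr)=r_\Delta(P)\le k-1 .
\]
So \eqref{eq:crit} is necessary. It also follows that the $(k-1)$-skeleton of $\Delta$ lies in the $(2k-1)$-skeleton of $P$. By (R), $\Delta$ contains every simplex whose $(k-1)$-skeleton it contains. This proves the last assertion of the theorem.

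Conversely, let $\Gamma$ satisfy \eqref{eq:crit}. The right side of \eqref{eq:dec} defines a pure sheaf $\cM$ on all faces of $P$. For $E_\alpha\subseteq F$ we have $r(E_\alpha)+s(F/E_\alpha)\le k-1$, by \eqref{eq:crit} and (F4). So \eqref{eq:deg} and \eqref{eq:r} give, for every face $F$,
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{$\cM(F)$ has a basis in degrees $\le k-1$,}\\
\text{$\cM(F)\to\cM(\partial F)$ is bijective in degrees $\le\dim F+1-k$.}
\end{gathered}
\end{equation}
We extend the triangulation, together with the isomorphism between its sheaf and $\cM$, over one face at a time. Let $\dim F\ge2k$, and let $\Sigma$ be the triangulation already constructed on $\partial F$. Then $\cM(\partial F)=\R[\Sigma]=S/I_\Sigma$, where $S$ is the polynomial ring in variables $x_v$ indexed by the vertices of $\Sigma$. Steps (B) and (C) below follow \cite{McM,BD,MN}.

\begin{enumerate}[(A)]
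\item \emph{$\cM(F)$ is the Stanley--Reisner ring of a Cohen--Macaulay complex $\Delta_F\supseteq\Sigma$ of dimension $\dim F$.}

Lift multiplication by $x_v$ to an $A_F$-linear endomorphism $X_v$ of degree one of the free module $\cM(F)$. Consider the commutators $[X_v,X_{v'}]$, and the differences $a-\sum_va(v)X_v$ for linear forms $a$. They send a basis into $\cM(F,\partial F)$, in degrees at most $k+1\le\dim F+1-k$. So they vanish by \eqref{eq:gap}.

Thus $\cM(F)$ is an $S$-module, compatibly with its $A_F$-structure. By \eqref{eq:gap} it is generated by $1$, so it equals $S/J$ with $J\subseteq I_\Sigma$, and $J$ agrees with $I_\Sigma$ in degrees $\le\dim F+1-k$. By (R), $J$ is generated by the squarefree monomials of degree $\le k$ in $I_\Sigma$. Hence $S/J=\R[\Delta_F]$ for a complex $\Delta_F\supseteq\Sigma$, and the two complexes have the same simplices with at most $\dim F+1-k$ vertices. Since $\R[\Delta_F]$ is finite and free over $A_F$, the complex is Cohen--Macaulay of dimension $\dim F$.

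\item \emph{$\Delta_F$ is embedded in $F$.}

For $\tau\in\Delta_F$, the quotient $\R[x_v:v\in\tau]$ is finite over $A_F$, so $\tau$ is affinely independent. If two simplices intersect improperly, there is a minimal Radon partition $(Z^+,Z^-)$ with both parts in $\Delta_F$. We may assume $|Z^+|\le\frac12\dim F+1\le\dim F+1-k$. Then $Z^+\in\Sigma$, so $Z^+$ lies in a proper face $F'$ of $F$, and therefore $Z^-$ does too. All subsets of $Z^-$ of size $\le k$ belong to $\Sigma_{F'}$. By (R), applied to $\R[\Sigma_{F'}]\cong\cM(F')$, we get $Z^-\in\Sigma$. This is impossible, as $\Sigma$ is embedded.

\item \emph{$\Delta_F$ covers $F$.}

Otherwise it retracts onto $\partial F$, by radial projection from a missed point. It then has nonzero homology in degree $\dim F-1$, contrary to Reisner's criterion.
\end{enumerate}
For $F=P$ we obtain a triangulation of $P$, and it is $(k-1)$-stacked by (A). \qed

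\subsection{Applications: proofs of Corollary~\ref{cor:few} and Theorem~\ref{thm:missing}}
\begin{proof}[Proof of Corollary~\ref{cor:few}]
The ``only if'' parts follow from \eqref{eq:crit}. For the converses, let $g_k(P)=0$. It is enough to find a triangulation $\Gamma$ of the $(2k-1)$-skeleton, without new vertices, that is \emph{shallow} in the sense of Bayer \cite{Bayer}. This means that $2r_\Gamma(F)\le\dim F$ for all nonempty $F$. Indeed, by \eqref{eq:r} the only summand in \eqref{eq:dec} is then $\cL$. So $r_\Gamma(F)=s(F)$, and \eqref{eq:crit} follows from (F4).

In case (b), the given triangulations of the $(2k-1)$-faces form such a $\Gamma$. In case (a), each face $F$ of the skeleton that is not a simplex has $\dim F+2$ vertices. So it is an iterated pyramid over a unique face $Z=\sigma\oplus\tau$, a free sum of two simplices of positive dimension. For each $Z$ fix the labels so that $\dim\sigma\le\dim\tau$. Triangulate $Z$ as $\partial\sigma*\tau$, and triangulate $F$ by coning. These triangulations agree on common faces, and $2r_\Gamma(F)=2\dim\sigma\le\dim F$.

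For sharpness, let $Q$ be the free sum of a segment and two $(k-1)$-simplices. It has dimension $2k-1$ and $2k+2$ vertices. A triangulation of $Q$ without new vertices covers the center, so it contains one of the three summands. This is an interior simplex of codimension at least $k$. Let $P$ be the $d$-dimensional iterated pyramid over $Q$. Then $g_k(P)=0$, and the $(2k-1)$-faces of $P$ have at most $2k+2$ vertices, but \eqref{eq:crit} fails at $F=Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:missing}]
We apply Lemma~\ref{lem:word} to $L=\lin G$ and $\rho=I_G$. By Lemma~\ref{lem:res}(b) in the space $L$, the residues of $I_G(1)$ are the iterated jumps of $\one_G$. So $I_G(1)\ne0$.

Let $E\in\cE$ with $E\not\subseteq L$, let $\theta\in\Theta_E$, and let $m$ belong to a homogeneous basis of $M$. No face of $P$ in $\partial G$ contains $E$, so $\iota(\theta m)$ vanishes on $\partial G$. By \eqref{eq:poles}, $I_G(\theta m)$ is a polynomial. It is homogeneous of degree $\deg m-\dim G\le k-1-\dim G<0$, so it is zero. The lemma now gives a face $F\supseteq G$ with $\dim F-\dim G\le s(F)\le k-1$.
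\end{proof}

\begin{thebibliography}{99}
\bibitem{Adi} K.~Adiprasito, \emph{Toric chordality}, J. Math. Pures Appl. \textbf{108} (2017), 783--807.
\bibitem{ABN} K.~Adiprasito, M.~Burens and E.~Nevo, \emph{QGLBT for polytopes}, arXiv:1805.03267.
\bibitem{BD} B.~Bagchi and B.~Datta, \emph{On $k$-stellated and $k$-stacked spheres}, Discrete Math. \textbf{313} (2013), 2318--2329.
\bibitem{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler and L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002), 1--41.
\bibitem{Bayer} M.~Bayer, \emph{Equidecomposable and weakly neighborly polytopes}, Israel J. Math. \textbf{81} (1993), 301--320.
\bibitem{Braden} T.~Braden, \emph{Remarks on the combinatorial intersection cohomology of fans}, Pure Appl. Math. Q. \textbf{2} (2006), 1149--1186.
\bibitem{BraL} T.~Braden and V.~Lunts, \emph{Equivariant-constructible Koszul duality for dual toric varieties}, Adv. Math. \textbf{201} (2006), 408--453.
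\bibitem{BM} T.~Braden and R.~MacPherson, \emph{Intersection homology of toric varieties and a conjecture of Kalai}, Comment. Math. Helv. \textbf{74} (1999), 442--455.
\bibitem{BreL} P.~Bressler and V.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. \textbf{135} (2003), 245--278.
\bibitem{Brion} M.~Brion, \emph{The structure of the polytope algebra}, Tohoku Math. J. \textbf{49} (1997), 1--32.
\bibitem{BV} M.~Brion and M.~Vergne, \emph{Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 715--741.
\bibitem{Kalai} G.~Kalai, \emph{Some aspects of the combinatorial theory of convex polytopes}, in: Polytopes: Abstract, Convex and Computational, Kluwer, 1994, 205--229.
\bibitem{Karu} K.~Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent. Math. \textbf{157} (2004), 419--447.
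\bibitem{McM} P.~McMullen, \emph{Triangulations of simplicial polytopes}, Beitr\"age Algebra Geom. \textbf{45} (2004), 37--46.
\bibitem{MW} P.~McMullen and D.~Walkup, \emph{A generalized lower-bound conjecture for simplicial polytopes}, Mathematika \textbf{18} (1971), 264--273.
\bibitem{MN} S.~Murai and E.~Nevo, \emph{On the generalized lower bound conjecture for polytopes and spheres}, Acta Math. \textbf{210} (2013), 185--202.
\bibitem{Nagel} U.~Nagel, \emph{Empty simplices of polytopes and graded Betti numbers}, Discrete Comput. Geom. \textbf{39} (2008), 389--410.
\bibitem{Sta87} R.~Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. \textbf{11} (1987), 187--213.
\bibitem{Sta92} R.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992), 805--851.
\bibitem{Sta96} R.~Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.
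\end{thebibliography}

\end{document}
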